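\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\OT}{\operatorname{OT}}
\newcommand{\OTbar}{\overline{\operatorname{OT}}}
\newcommand{\la}{\lambda}
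\renewcommand{\a}{\alpha}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\noindent{\Large\bf Canonical complements of zonotopal spaces}\\

{\small
\begin{quote}
\noindent{\em Abstract.}
Crowley and Proudfoot proved that, in characteristic zero, the Orlik--Terao algebra supplies a canonical ideal complementary to the internal zonotopal space. We determine how far this theorem extends. In the first half of the paper, we give a necessary and sufficient condition for it to hold over an arbitrary field, with arbitrary weights, in any given degree. In the second half, we treat the $k^\text{th}$ zonotopal space for every integer $k$. For $k\geq 0$, which includes the external case, we construct explicit canonical complements for unimodular linear spaces and for reflection arrangements. We then prove that automorphism-invariant complements exist for all linear spaces over all fields of characteristic $p$ if and only if $k=-1$, or $k=-2$ and $p=0$.
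\end{quote}}

\section{Introduction}
A subspace $L$ of a coordinate space determines a finite dimensional space of polynomials on $L$ for each integer $k$ \cite{AP}. For $k=-2,-1,0$, these are the duals of the internal, central, and external zonotopal algebras \cite{HR}. The central space has a canonical complementary ideal, and therefore a canonical ring structure. Holtz and Ron found complementary ideals in the other two cases, using choices that break the symmetry of $L$. Crowley and Proudfoot \cite{CP} removed these choices in the internal case, over a field of characteristic zero, by means of the Orlik--Terao algebra. Further descriptions of zonotopal spaces in characteristic zero have since appeared in \cite{CL,CP2}. To our knowledge, the existence of canonical complements has remained open for the other values of $k$, and for $k=-2$ in positive characteristic.

Our first main result replaces the hypothesis on the characteristic in the Crowley--Proudfoot theorem by an exact combinatorial criterion (Theorem \ref{internal}). Our second gives an external counterpart, valid for a class of linear spaces that includes graphs and reflection arrangements (Theorem \ref{external}). One would like to have such a counterpart for every linear space and every $k$. Our third main result says that this is impossible, and lists exactly the values of $k$ and the characteristics for which invariant complements always exist (Theorem \ref{range}).

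\subsection{Background}
Let $\F$ be any field. Following \cite{CP}, a {\bf linear space} $\cA=(E,V,L)$ consists of a finite set $E$, a direct sum of lines $V=\bigoplus_{e\in E}V_e$, and a subspace $L\subset V$. Its {\bf Gale dual} is $\cA^!=(E,V^*,L^\perp)$. The group $\Aut(\cA)$ consists of the elements of $GL(V)$ that permute the lines and preserve $L$.

Choose a coordinate $w_e$ on each $V_e$, let $\chi_e\in L^*$ be its restriction to $L$, and write $\a_e:=w_e(\a)$. For $S\subset E$, put
$$w_S:=\prod_{e\in S}w_e,\qquad \chi_S:=\prod_{e\in S}\chi_e,\qquad V_S:=\bigoplus_{e\in S}V_e,\qquad L(S):=L\cap V_S,$$
and $\cA(S):=(S,V_S,L(S))$. The annihilator of $L(S)$ in $L^*$ is spanned by $\{\chi_e\mid e\notin S\}$.

Let $m(\a)$ be the size of the support of $\a$. A nonzero $\a\in L$ is {\bf minimal} if its support is minimal under inclusion. The minimal vectors in $L(S)$ span $L(S)$. We write $M_\cA$ for the matroid of the forms $\chi_e$, and $M:=M_{\cA^!}$ for its dual, whose circuits are the supports of the minimal vectors.

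For $f\in\Sym L^*$, let $\deg_\a f$ be the degree of $f(x+s\a)$ in $s$, with $\deg_\a 0=-\infty$. The $k^\text{th}$ {\bf zonotopal space} is
$$C_{\cA,k}:=\{f\in\Sym L^*\mid \deg_\a f\leq m(\a)+k\text{ for all }0\neq\a\in L\otimes\overline\F\}.$$
Equivalently, $f(x+y)$ must have degree at most $|S|+k$ in $y\in L(S)$ whenever $L(S)\neq 0$. Thus $C_{\cA,k}$ is graded, its formation commutes with field extension, and over an infinite field it suffices to test $\a\in L$. In characteristic zero it is the inverse system of the power ideal $\langle\a^{m(\a)+k+1}\rangle$ of \cite{AP}. The internal space is $\cP_-(\cA):=C_{\cA,-2}$.

By a {\bf complement} of $C_{\cA,k}$ we mean a homogeneous ideal $\cI$ with $\Sym L^*=C_{\cA,k}\oplus\cI$. We call it {\bf invariant} if it is preserved by $\Aut(\cA)$. The classical example is the complement
$$\cJ(\cA^!):=\langle\chi_S\mid L(S)\neq 0\rangle$$
of $C_{\cA,-1}$ \cite{AS,DR}. Remark \ref{central} gives a proof that is valid over any field.

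\subsection{The Orlik--Terao algebra over any field}
Fix weights $t\in(\F^\times)^E$, and put $t(S):=\sum_{e\in S}t_e$. For a minimal vector $\a$, let
$$h^t_\a:=\sum_{e\in\Supp(\a)}t_e\,\a_e\,w_{\Supp(\a)\setminus e}.$$
Let $\cG_t(\cA^!)\subset\Sym V^*$ be the ideal generated by these polynomials, and let $\cK_t(\cA^!)$ be its image in $\Sym L^*$. We denote the two quotient rings by $\OT_t(\cA^!)$ and $\OTbar_t(\cA^!)$. When all weights equal 1 we drop $t$ from the notation, and these rings are the Orlik--Terao algebra and the reduced Orlik--Terao algebra.

The theorem of Crowley and Proudfoot \cite[Theorem 1.8]{CP} says that $\cK(\cA^!)$ is a complement of $\cP_-(\cA)$ if $\operatorname{char}\F=0$. When $M$ has a loop this is trivially true over any field, since $\cP_-(\cA)=0$ and $1\in\cK_t(\cA^!)$. A {\bf connected flat} of $M$ is a nonempty flat $F$ such that $M|F$ is connected. In the next statement, superscripts denote graded pieces.

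\begin{theorem}\label{internal}
Suppose that $M$ is loopless. For any field $\F$, any weights $t$, and any $i\geq 0$, the following are equivalent.
\begin{enumerate}
\item $\Sym^iL^*=\cP_-^i(\cA)\oplus\cK_t^i(\cA^!)$.
\item $\Sym^iL^*=\cP_-^i(\cA)+\cK_t^i(\cA^!)$.
\item $t(F)\neq 0$ for every connected flat $F$ of $M$ of rank at most $i$.
\end{enumerate}
In particular, $\cK(\cA^!)$ is a complement of $\cP_-(\cA)$ if and only if no connected flat of $M$ has cardinality divisible by $\operatorname{char}\F$.
\end{theorem}

\begin{remark}
We take from \cite{CP} the idea of deforming both sides over $\Sym L^\perp$ and restricting to flats. The proof there continues with minimal extension sheaves \cite{BP}; ours uses a degree count instead. It also shows that $\cK_t(\cA^!)$ is a complement as soon as it has finite codimension.
\end{remark}

\subsection{An external ideal}
For a minimal vector $\a$ and a subset $S\subset E$, define
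$$\ell_\a:=\sum_{e\in\Supp(\a)}\frac{\chi_e}{\a_e},\qquad W^\circ_S:=\operatorname{span}\{\ell_\a\mid\a\in L(S)\text{ minimal}\}\subset L^*.$$
For $k\geq 0$, let $\cI_k(\cA)$ be the ideal generated by the spaces $\chi_S\cdot\Sym^{k+1}W_S^\circ$ for all $S\subset E$. It does not depend on the coordinates $w_e$, so it is preserved by $\Aut(\cA)$. In the external case it has one generator for each circuit of $M$:
$$\cI_0(\cA)=\big\langle\chi_{\Supp(\a)}\,\ell_\a\mid\a\text{ minimal}\big\rangle.$$

We say that $\cA$ is {\bf unimodular} if, in suitable coordinates, each minimal vector is proportional to one with entries in $\{0,\pm1\}$. An essential hyperplane arrangement $\{H_e\}$ in $L$ is regarded as a linear space by taking $V_e:=L/H_e$.

\begin{theorem}\label{external}
If $\operatorname{char}\F=0$ and $k\geq 0$, then $\Sym L^*=C_{\cA,k}+\cI_k(\cA)$. The sum is direct if and only if $\dim W_S^\circ=\dim L(S)$ for all $S\subset E$. This condition holds if $\cA$ is unimodular, or if $\cA$ is the reflection arrangement of a finite complex reflection group.
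\end{theorem}

\subsection{The case of graphs}
Let $\Gamma$ be a loopless graph, and let $\cA$ be the linear space $H_1(\Gamma;\F)\subset C_1(\Gamma;\F)$. Both $\cA$ and $\cA^!$ are unimodular, and $M$ is the graphic matroid. Its connected flats are the edge sets of the 2-connected induced subgraphs, where two adjacent vertices count as 2-connected. The two theorems above specialize as follows.

\begin{corollary}
In characteristic $p>0$, the map $\cP_-(\cA)\to\OTbar(\cA^!)$ is an isomorphism if and only if no 2-connected induced subgraph of $\Gamma$ has a number of edges divisible by $p$. For $\Gamma=K_n$, this means that $n<p$, or that $p=2$ and $n\leq 3$.

In characteristic zero, the external zonotopal algebras of $\cA$ and $\cA^!$ are canonically dual to the quotients by $\cI_0(\cA)$ and $\cI_0(\cA^!)$, respectively.
\end{corollary}

\subsection{The full range of \boldmath{$k$}}
Any canonical construction of a complement must produce an invariant one. This weak requirement already rules out a general construction in every case other than those of \cite{AS,DR} and \cite{CP}.

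\begin{theorem}\label{range}
For any field $\F$ and any integer $k$, the following are equivalent.
\begin{enumerate}
\item $C_{\cA,k}$ has an invariant complement for every linear space $\cA$ over every extension of $\F$.
\item $C_{\cA,k}$ has an invariant complement for every linear space $\cA$ over the rational function field $\F(z)$.
\item Either $k=-1$, or $k=-2$ and $\operatorname{char}\F=0$.
\end{enumerate}
Furthermore, if $k\notin\{-1,-2\}$, then over $\Q$, and over every finitely generated extension of $\Q$, there is a linear space $\cA$ such that $C_{\cA,k}$ has no invariant complement.
\end{theorem}

Section \ref{sec:example} contains an explicit example over $\Q$ with $k=0$, in which the obstruction is the irrationality of $\sqrt2$.

\begin{remark}
A single linear space over $\C$ always admits invariant complements. Indeed, choose a Hermitian form on $L$ fixed by a maximal compact subgroup of $\Aut(\cA)$, and take the orthogonal complement of $C_{\cA,k}$ in $\Sym L^*$. For $k\notin\{-1,-2\}$, the examples over $\Q$ show that invariant complements cannot be chosen compatibly with field automorphisms of $\C$. The examples over $\C(z)$ show that they cannot be chosen to depend rationally on a parameter.
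\end{remark}

\section{The internal space}
In this section we prove Theorem \ref{internal}. Let $d:=\dim L$, and let $r:=\dim L^\perp$ be the rank of $M$. Put $h(q):=q^r\,T_M(q^{-1},0)$, where $T_M$ is the Tutte polynomial. If $E\neq\emptyset$, then $\deg h<r$. The coefficient of $q^{r-1}$ is the beta invariant, which is positive when $M$ is connected and loopless \cite{Cr}.

\subsection{\boldmath{$\cP_-$}}
The definition of $C_{\cA,k}$ makes sense for any linear forms $(\chi_e)_{e\in E}$ on a vector space $L$, whether or not they span $L^*$. In this generality we write $C_k(L,E)$. If $\chi_e\neq0$, then multiplication by $\chi_e$ raises $\deg_\a$ by one when $\a_e\neq 0$ and preserves it otherwise. This gives the exact sequence of \cite[Proposition 4.4]{AP},
\begin{equation}\label{dc}
0\to C_k(L,E\setminus e)\xrightarrow{\;\chi_e\;}C_k(L,E)\to C_k(\ker\chi_e,E\setminus e).
\end{equation}

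In characteristic zero the next statement is due to Holtz and Ron \cite{HR}. The polynomials in our proof are numerators of logarithmic forms that are regular at infinity; compare \cite[Theorem C]{CP2} and the work of Pfister and Yuzvinsky discussed there.

\begin{proposition}\label{hilb}
Over any field, $\cP_-(\cA)$ has Hilbert series $h(q)$, and it is contained in the span of the products $\chi_I$ with $I$ independent in $M$.
\end{proposition}

\begin{proof}
If $M_\cA$ has a coloop, then $\cP_-(\cA)$ and $h$ both vanish. Deleting a loop of $M_\cA$ changes neither. For any other element we may apply \eqref{dc} and the Tutte recursion. By induction on $|E|$, the Hilbert series is coefficientwise at most $h(q)$. It therefore suffices to find $h(1)=T_{M_\cA}(0,1)$ independent elements of $\cP_-(\cA)$ in the stated span. We may assume that $\F=\overline\F$ and $d>0$.

Choose $c\in\F^E$ generic and put $a_e:=\chi_e+c_e$. Fix an isomorphism $\wedge^dL^*\cong\F$, so that every ordered basis $B$ of $M_\cA$ has a determinant $\det(B)$. A top-dimensional chain $\zeta$ on the independence complex of $M_\cA$ is an alternating function on ordered bases. Define
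$$f_\zeta:=\sum_B\zeta(B)\det(B)\prod_{e\notin B}a_e,$$
with each basis counted once. This polynomial lies in the stated span. At the point where $a_b=0$ for all $b\in B$, the product indexed by $B$ is nonzero and all of the others vanish, so $\zeta\mapsto f_\zeta$ is injective. The cycles form a space of dimension $T_{M_\cA}(0,1)$ \cite{Bj}. It remains to show that $f_\zeta\in\cP_-(\cA)$ when $\zeta$ is a cycle.

Fix $0\neq\a\in L$, and expand
$$\frac{f_\zeta}{\prod_{e\in E}a_e}=\sum_B\frac{\zeta(B)\det(B)}{\prod_{b\in B}a_b}$$
along $x+s\a$ in powers of $s^{-1}$. Every basis meets $\Supp(\a)$, so there is no constant term. The coefficient of $s^{-1}$ is
$$\sum_I\frac1{\prod_{e\in I}a_e(x)}\sum_{b\in\Supp(\a)}\zeta(b,I)\,\frac{\det(b,I)}{\a_b},$$
where $I$ runs over the independent $(d-1)$-sets of $M_\cA$ disjoint from $\Supp(\a)$. The forms indexed by such a set span the annihilator of $\a$. Hence $I\cup b$ is a basis exactly when $b\in\Supp(\a)$, and $\det(b,I)/\a_b$ does not depend on $b$. The inner sum is thus a multiple of $(\partial\zeta)(I)=0$. Since $\deg_\a\prod_{e\in E} a_e=m(\a)$, we get $\deg_\a f_\zeta\leq m(\a)-2$.
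\end{proof}

\subsection{OT and \boldmath{$\cQ_-$}}
For the rest of this section, $M$ is loopless. Let $\psi_e$ be the linear form on $L^\perp\subset V^*$ that extracts the coefficient of $w_e$. After rescaling the variables, \cite[Theorem 4]{PS} says that $w_e\mapsto t_e/\psi_e$ embeds $\OT_t(\cA^!)$ in the function field of $L^\perp$, and that this ring has a Gr\"obner degeneration to the Stanley--Reisner ring of the broken circuit complex of $M$. Consequently it is Cohen--Macaulay of dimension $r$, with Hilbert series $h(q)/(1-q)^r$. These statements hold over any field, as is noted in the last remark of \cite{PS}.

As in \cite[Section 2.2]{CP}, let $\cQ_-(\cA)\subset\Sym V^*$ be defined by the conditions $\deg_\a f\leq m(\a)-2$ for $0\neq\a\in L\otimes\overline\F$. A linear complement of $L$ in $V$ identifies it with $\cP_-(\cA)\otimes\Sym L^\perp$. The natural map
$$\varphi:\cQ_-(\cA)\to\OT_t(\cA^!)$$
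is $\Sym L^\perp$-linear, and its reduction modulo $L^\perp$ is the map $\cP_-(\cA)\to\OTbar_t(\cA^!)$. By Proposition \ref{hilb}, the source and target of $\varphi$ have the same Hilbert series.

Let $F$ be a flat of $M$. The Gale dual $\cA^!_F$ of $\cA(F)$ has matroid $M|F$, and we write $\varphi_F$ for the corresponding map. Restriction of polynomials from $V$ to $V_F$ takes $\cQ_-(\cA)$ into $\cQ_-(\cA(F))$. It fixes $h_\a^t$ if $\Supp(\a)\subset F$. Otherwise it kills $h^t_\a$, because a circuit cannot have exactly one element outside of a flat. Thus it takes $\cG_t(\cA^!)$ onto $\cG_t(\cA^!_F)$, and $\OTbar_t(\cA^!_F)$ is a quotient of $\OTbar_t(\cA^!)$.

\begin{lemma}\label{low}
If $\varphi_F$ is injective for every flat $F$ of rank at most $i$, then $\varphi$ is bijective in degrees at most $i$.
\end{lemma}

\begin{proof}
An element of $\ker\varphi$ restricts to zero on $V_F$ for each such flat. The support of a monomial of degree at most $i$ lies in one of these flats, so no such monomial appears in an element of $\ker\varphi$. Hence $\varphi$ is injective in these degrees, and surjectivity follows from the equality of Hilbert series.
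\end{proof}

\subsection{Systems of parameters}
If $\OTbar_t(\cA^!)$ is finite dimensional, then any basis of $L^\perp$ is a system of parameters for $\OT_t(\cA^!)$, and therefore a regular sequence. In that case $\OTbar_t(\cA^!)$ has Hilbert series $h(q)$.

\begin{proposition}\label{iso}
If $\OTbar_t(\cA^!)$ is finite dimensional, then $\varphi$ is an isomorphism.
\end{proposition}

\begin{proof}
We use induction on $r$, the case $r=0$ being trivial. The hypothesis passes to every flat, so Lemma \ref{low} shows that $\varphi$ is bijective in degrees less than $r$. Since $\deg h<r$, these degrees generate $\OT_t(\cA^!)$ over $\Sym L^\perp$. Thus $\varphi$ is surjective, and it is injective by the equality of Hilbert series.
\end{proof}

\begin{proposition}\label{finite}
The ring $\OTbar_t(\cA^!)$ is finite dimensional if and only if $t(F)\neq0$ for every connected flat $F$ of $M$.
\end{proposition}

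\begin{proof}
We may assume that $\F=\overline\F$. The first half of the argument refines \cite[Proposition 7]{PS}. If the ring is infinite dimensional, then the $h_\a^t$ have a common zero $0\neq x\in L$. Its support $S$ is a flat: if $\Supp(\a)$ had exactly one element outside of $S$, then $h_\a^t(x)$ would have exactly one nonzero term. The equation
$$\sum_{e\in S}t_e\a_e/x_e=0$$
holds for all minimal $\a\in L(S)$, and hence for all $\a\in L(S)$. Let $F$ be a component of $M|S$. It is a connected flat of $M$, and $L(S)=L(F)\oplus L(S\setminus F)$. Taking $\a$ to be the projection of $x$ to $L(F)$ gives $t(F)=0$.

Now suppose that the ring is finite dimensional. Since this property passes to flats, it suffices to show that $t(E)\neq0$ when $M$ is connected and nonempty. Let $B$ be a basis of $M$, and let $\{u_b\}$ be the basis of $L^\perp$ dual to $\{\psi_b\mid b\in B\}$. In the function field of $L^\perp$,
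$$\sum_{b\in B}\psi_bu_b=\sum_{e\in E}\Big(\sum_{b\in B}\psi_e(u_b)\psi_b\Big)w_e=\sum_{e\in E}\psi_ew_e=t(E).$$
Multiplying by $w_B$, we obtain the identity
$$\sum_{b\in B}t_b\,w_{B\setminus b}\,u_b=t(E)\,w_B$$
in $\OT_t(\cA^!)$. If $t(E)=0$, this is a syzygy of the regular sequence $\{u_b\}$, so its coefficients lie in the ideal generated by $L^\perp$. As $B$ was arbitrary, $\chi_I$ vanishes in $\OTbar_t(\cA^!)$ for every independent $(r-1)$-set $I$ of $M$. Propositions \ref{hilb} and \ref{iso} then give $\cP_-^{r-1}(\cA)=0$, contradicting the positivity of the beta invariant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{internal}]
Clearly (1) implies (2). Assume (2), and let $F$ be a connected flat of rank at most $i$. Restricting to $L(F)$, we see that $\cP_-^i(\cA(F))$ surjects onto the degree $i$ part of $\OTbar_t(\cA^!_F)$. But $\cP^i_-(\cA(F))=0$ by Proposition \ref{hilb}. Thus $\OTbar_t(\cA^!_F)$ is finite dimensional, and $t(F)\neq0$ by Proposition \ref{finite}.

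Assume (3). By Propositions \ref{finite} and \ref{iso}, $\varphi_F$ is an isomorphism for all flats of rank at most $i$. By Lemma \ref{low}, $\varphi$ is bijective in degrees at most $i$. Reducing modulo $L^\perp$ gives (1).
\end{proof}

\section{Splittings}
A {\bf splitting} of $\cA$ is a family of subspaces $W_S\subset L^*$, indexed by subsets of $E$, such that $W_S\subset W_T$ whenever $S\subset T$, and such that each restriction map $W_S\to L(S)^*$ is an isomorphism. It is {\bf invariant} if $gW_S=W_{gS}$ for all $g\in\Aut(\cA)$. We show in this section that splittings govern the existence of external complements.

\subsection{From splittings to complements}
The following argument adapts the method of \cite{HR,LR}, in which the codimension of an ideal is bounded using a generic affine deformation of the arrangement.

\begin{proposition}\label{split}
Let $k\geq0$, and let $(W_S)$ be an increasing family of subspaces of $L^*$ such that each map $W_S\to L(S)^*$ is surjective. Let $\cI$ be the ideal generated by the spaces $\chi_S\Sym^{k+1}W_S$. Then $\Sym L^*=C_{\cA,k}+\cI$, and the sum is direct if $(W_S)$ is a splitting.
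\end{proposition}

\begin{proof}
The space $C':=\sum_S\chi_S\Sym^{\leq k}L^*$ is contained in $C_{\cA,k}$. Since $L^*$ is spanned by $W_S$ and the forms $\chi_e$ with $e\notin S$, we have
$$\chi_S\Sym^{k+1}L^*\subset\chi_S\Sym^{k+1}W_S+\sum_{e\notin S}\chi_{S\cup e}\Sym^kL^*.$$
Thus $C'+\cI$ is an ideal containing 1, which proves the first statement.

For the second, we may assume that $\F$ is infinite. Put
$$N:=\sum_I\binom{d-|I|+k}{d-|I|},$$
where $d=\dim L$ and $I$ runs over the independent sets of $M_\cA$. It suffices to show that $\dim C_{\cA,k}\leq N\leq\operatorname{codim}\cI$. The first inequality follows from \eqref{dc} by induction, because $N$ satisfies the deletion--contraction recursion and equality holds when all of the forms are zero.

Choose $c\in\F^E$ generic and put $a_e:=\chi_e+c_e$. For an independent set $I$, the affine space $A_I:=\{a_e=0\text{ for all }e\in I\}$ is a translate of $L(E\setminus I)$. It therefore contains a unique point $x_I$ at which $W_{E\setminus I}$ vanishes. This point depends only on the $c_e$ with $e\in I$, so $a_e(x_I)\neq0$ for $e\notin I$. In particular, the points $x_I$ are distinct.

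Let $Z$ be the union over $I$ of the $k^\text{th}$ infinitesimal neighborhood of $x_I$ in $A_I$. This is a scheme of length $N$. Every element of $\big(\prod_{e\in S}a_e\big)\Sym^{k+1}W_S$ vanishes on $Z$, since for each $I$ either $S$ meets $I$ or $W_S\subset W_{E\setminus I}$. Hence $\cI$ is contained in the ideal of top-degree forms of polynomials vanishing on $Z$, which has codimension $N$.
\end{proof}

\begin{remark}\label{central}
The same proof shows that $\cJ(\cA^!)$ is a complement of $C_{\cA,-1}$ over any field. Take $C'$ to be the span of the $\chi_S$ with $L(S)=0$. For such $S$, the forms $\chi_e$ with $e\notin S$ span $L^*$, so $C'+\cJ(\cA^!)$ is the unit ideal. Now $N$ is the number of bases of $M_\cA$. For $Z$ we take the points $A_B$, where $B$ is a basis, and we note that $S$ meets every basis if $L(S)\neq0$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{external}]
We first show that $W^\circ_S\to L(S)^*$ is surjective. Replacing $\cA$ by $\cA(S)$, we may assume that $S=E$. For each independent $(d-1)$-set $I$ of $M_\cA$, let $\a^I$ be a minimal vector spanning the line $L(E\setminus I)$. For any basis $B$ and any $x\in L$, we have $x=\sum_{e\in B}(x_e/\a^{B\setminus e}_e)\,\a^{B\setminus e}$. Summing over $B$ gives
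$$(\text{number of bases})\cdot x=\sum_I\ell_{\a^I}(x)\,\a^I.$$
As $\operatorname{char}\F=0$, the forms $\ell_\a$ span $L^*$. Proposition \ref{split} now gives the first statement, and shows that the sum is direct under the condition on dimensions.

If that condition fails, then some $0\neq\la\in W^\circ_S$ vanishes on $L(S)$. We may shrink $S$ to the union of the supports of the vectors in $L(S)$, so that $\chi_S\neq0$. Since $\la$ is a combination of the $\chi_e$ with $e\notin S$, the nonzero polynomial $\chi_S\la^{k+1}$ lies in both $C_{\cA,k}$ and $\cI_k(\cA)$.

If $\a$ has entries in $\{0,\pm1\}$, then $\ell_\a=\sum_e\a_e\chi_e$. In the unimodular case, $W_S^\circ$ is therefore a linear image of $L(S)$, and the condition holds.

For a reflection arrangement, fix a Hermitian form preserved by the reflection group. The reflections that fix a minimal vector $\a$ generate a subgroup whose fixed space in $L$ is $\C\a$. Its fixed space in $L^*$ is then also a line, and it contains both $\ell_\a$ and $\langle-,\a\rangle$. Thus $W_S^\circ$ is a conjugate-linear image of $L(S)$, and the condition again holds.
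\end{proof}

\subsection{From complements to splittings}
Until Section \ref{sec:charp}, we assume that $\operatorname{char}\F=0$. Define the {\bf double} of $\cA$ to be
$$\cA[2]:=\big(E\sqcup E,\;V\oplus V,\;\{(v,v')\mid v+v'\in L\}\big).$$

\begin{proposition}\label{double}
If $C_{\cA[2],0}$ has an invariant complement, then $\cA$ has an invariant splitting.
\end{proposition}

\begin{proof}
The map $(v,v')\mapsto(v+v',v-v')$ identifies the polynomial ring of the double with $\Sym L^*\otimes\F[u_e\mid e\in E]$, where $u_e:=w_e(v-v')$. The coordinate forms are $(\chi_e\pm u_e)/2$. Exchanging the two copies of $V_e$ is an automorphism that negates $u_e$ and fixes the other generators. Put $u_S:=\prod_{e\in S}u_e$. In degree $|S|+1$, the simultaneous eigenspace on which exactly the exchanges indexed by $S$ act by $-1$ is $u_SL^*$.

We claim that $u_S\la\in C_{\cA[2],0}$ if and only if $\la$ vanishes on $L(S)$. If $e\notin S$, then $u_S\chi_e$ is a combination of products of distinct coordinate forms, so it lies in $C_{\cA[2],0}$. Conversely, suppose that $\la(\a)\neq0$ for some $\a\in L(S)$. The vector $(\a,0)$ has $m(\a)$ nonzero coordinates, and $u_S\la$ has degree $m(\a)+1$ along it. This proves the claim.

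Let $\cI$ be an invariant complement, and put $W_S:=\{\la\in L^*\mid u_S\la\in\cI\}$. Both $\cI$ and $C_{\cA[2],0}$ are sums of their intersections with the eigenspaces, so the claim shows that $W_S\to L(S)^*$ is an isomorphism. The family is increasing because $\cI$ is an ideal. It is invariant because $g\in\Aut(\cA)$ acts diagonally on $\cA[2]$, taking $u_S$ to a multiple of $u_{gS}$.
\end{proof}

We will obstruct invariant splittings as follows. For any splitting, $L(S)\subset L(T)$ implies $W_S\subset W_T$, since $W_{S\cap T}=W_S$ by a dimension count. In particular, $W_S$ depends only on $L(S)$. If $v$ spans a line of the form $L(S)$, let $\la(v)\in W_S$ be the form that takes the value 1 on $v$. An invariant splitting obeys two rules.
\begin{itemize}
\item[(R1)] We have $\la(gv)=\la(v)\circ g^{-1}$ for all $g\in\Aut(\cA)$.
\item[(R2)] If $v_1,\ldots,v_s$ are linearly dependent and their span has the form $L(T)$, then $\la(v_1),\ldots,\la(v_s)$ are linearly dependent, since they lie in $W_T$.
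\end{itemize}

\subsection{An example}\label{sec:example}
Let $L=\Q^4$, with basis $b_1,\ldots,b_4$ and dual basis $x_1,\ldots,x_4$. Let $G$ be generated by the signed permutations of $\{b_1,b_2\}$, the signed permutations of $\{b_3,b_4\}$, and the map
$$g:\quad b_1\mapsto b_3,\qquad b_2\mapsto b_4,\qquad b_3\mapsto b_1+b_2,\qquad b_4\mapsto b_1-b_2.$$
The map $g$ normalizes the group generated by these signed permutations, and $g^4=2$, so $G$ is finite modulo scalars. Let $\cA$ be the arrangement of 40 hyperplanes formed by the $G$-orbits of $\{x_1=0\}$ and $\{x_1=x_3\}$. The vectors
$$b_2,\qquad b_1+b_3,\qquad g(b_1+b_3)=b_1+b_2+b_3$$
span lines of the arrangement, and they lie in the plane $\{x_1=x_3,\;x_4=0\}$.

Suppose that $\cA$ has an invariant splitting. Applying (R1) to the sign changes and then to $g$, we find that
$$\la(b_2)=x_2,\qquad\la(b_1+b_3)=px_1+qx_3,\qquad\la(b_1+b_2+b_3)=\tfrac q2(x_1+x_2)+px_3$$
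for some $p,q\in\Q$ with $p+q=1$. By (R2) these forms are dependent, so $q^2=2p^2$, which is impossible. By Proposition \ref{double}, the external space of $\cA[2]$ has no invariant complement.

\subsection{Fermat curves}
To treat other fields, we use a variant of von Staudt's construction of multiplication from incidences.

\begin{lemma}\label{fermat}
Let $n\geq2$, and let $\tau_1,\tau_2,\tau_3\in\F^\times$ have sum zero. There is a linear space over $\F$ that has an invariant splitting only if there exists $0\neq(a_1,a_2,a_3)\in\F^3$ with
$$\frac{a_1^n}{\tau_1}+\frac{a_2^n}{\tau_2}+\frac{a_3^n}{\tau_3}=0,$$
and with $a_1^n=a_2^n$ if $\tau_1=\tau_2$.
\end{lemma}

\begin{proof}
Let $R:=\F[y_1,y_2,y_3]/\langle y_i^n-\tau_i\rangle$ and $L:=Rb_1\oplus Rb_2\oplus Rb_3$, regarded as an $\F$-vector space with its monomial basis. Let $G$ be generated by multiplication by the $y_i$, the permutations of the $b_i$, and all sign changes of the monomial basis. This group is finite modulo scalars.

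Let $\Lambda\subset R^\times$ be the set of elements $\pm y_1^{k_1}y_2^{k_2}y_3^{k_3}$ with all $|k_i|\leq n$. Consider the finite set of vectors whose three $R$-coordinates lie in $\Lambda\cup\{0\}$. Choose a finite $G$-stable arrangement such that the span of any set of these vectors is an intersection of its hyperplanes. Suppose that it has an invariant splitting.

For $\gamma\in\Lambda$, the vector $\gamma b_i$ is a multiple of a basis vector. Let $x_i^\gamma$ be the multiple of the corresponding coordinate function that takes the value 1 on it. By (R1) for sign changes, $\la(v)$ involves only the coordinates in which $v$ is nonzero. Thus $\la(\gamma b_i)=x_i^\gamma$, and for $i\neq j$,
$$\la(\gamma b_i\pm\delta b_j)=p\,x_i^\gamma\pm q\,x_j^\delta,\qquad p+q=1.$$
By (R1), the ratio $q/p\in\F\cup\{\infty\}$ depends only on $\delta/\gamma$. We call it $\mu(\delta/\gamma)$. Exchanging $b_i$ and $b_j$ shows that $\mu(1)=1$.

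Suppose that $\gamma,\delta,\gamma\delta\in\Lambda$ and that $\mu(\gamma)$ and $\mu(\delta)$ are finite. Applying (R2) to $b_1-\gamma b_2$, $\gamma b_2-\gamma\delta b_3$, and $b_1-\gamma\delta b_3$ gives
\begin{equation}\label{mult}
\mu(\gamma\delta)=\mu(\gamma)\mu(\delta).
\end{equation}
Next, let $v=\sum\gamma_ib_i$ with $\gamma_i\in\Lambda$, and write $\la(v)=\sum c_ix_i^{\gamma_i}$. For $\{i,j,l\}=\{1,2,3\}$, apply (R2) to $v$, $\gamma_ib_i+\gamma_jb_j$, and $\gamma_lb_l$. We find that $c_ix_i^{\gamma_i}+c_jx_j^{\gamma_j}$ is a multiple of $\la(\gamma_ib_i+\gamma_jb_j)$. Therefore $\mu(\gamma_j/\gamma_i)$ is finite if $c_i\neq0$, and whenever it is finite we have
\begin{equation}\label{ratio}
c_j=\mu(\gamma_j/\gamma_i)\,c_i.
\end{equation}

Define $a_1,a_2,a_3$ by $\la(\sum y_jb_j)=\sum a_jx_j^{y_j}$, and choose $i$ with $a_i\neq0$. By \eqref{ratio}, $\mu(y_j/y_i)=a_j/a_i$. By \eqref{mult}, $\mu(\tau_j/\tau_i)=(a_j/a_i)^n$ for all $j$. In particular, $a_1^n=a_2^n$ if $\tau_1=\tau_2$. Using \eqref{ratio} once more, we see that $\la(\sum\tau_jb_j)$ is a nonzero multiple of
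$$\sum_ja_j^n\,x_j^{\tau_j}=\sum_j\frac{a_j^n}{\tau_j}\,x_j^1.$$
The vector $\sum\tau_jb_j$ lies in the span of $b_1-b_2$ and $b_2-b_3$. By (R2), the displayed form lies in the span of $x_1^1-x_2^1$ and $x_2^1-x_3^1$, so its coefficients sum to zero.
\end{proof}

\begin{corollary}\label{zero}
Let $\F$ be either a finitely generated extension of $\Q$ or a rational function field $\F_0(z)$ of characteristic zero. There is a linear space $\cA$ over $\F$ such that $C_{\cA,0}$ has no invariant complement.
\end{corollary}

\begin{proof}
By Proposition \ref{double}, it suffices to choose $n$ and $\tau$ so that the equations of Lemma \ref{fermat} have no nonzero solution. In the first case, the algebraic elements of $\F$ form a number field, so there is an $n$ for which 4 is not an $n^\text{th}$ power in $\F$. With $\tau=(1,1,-2)$, the equations read $4a_1^n=4a_2^n=a_3^n$, and they have no nonzero solution.

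In the second case, take $n=4$ and $\tau=(z,1-z,-1)$. None of $z$, $1-z$, and $z/(z-1)$ is a fourth power, so a nonzero solution has all $a_i\neq0$. We obtain a nonconstant rational function $f$, say of degree $\delta$, with
$$f=\frac{a_1^4}{z\,a_3^4}\qquad\text{and}\qquad1-f=\frac{a_2^4}{(1-z)\,a_3^4}.$$
The set $Z:=f^{-1}\{0,1,\infty\}\subset\mathbb P^1(\overline{\F_0})$ contains $0$, $1$, and $\infty$, and at its other points the ramification index is divisible by 4. Together with the Riemann--Hurwitz formula, this gives
$$\delta+2\leq|Z|\leq3+\tfrac14(3\delta-3),$$
so $\delta=1$. The order of $f$ at $0$ and the order of $1-f$ at $1$ are both congruent to $-1$ modulo 4, so both equal $-1$. Thus $f$ has two poles, contradicting $\delta=1$.
\end{proof}

\section{The remaining cases}
We now transfer Corollary \ref{zero} to all $k\notin\{-1,-2\}$, and then treat positive characteristic.

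\subsection{\boldmath{$k\geq1$}}
\begin{lemma}\label{positive}
Let $k\geq1$, and let $\cB$ be the linear space $L\oplus\F\subset V\oplus\F$. If $C_{\cB,k}$ has an invariant complement, then so does $C_{\cA,0}$.
\end{lemma}

\begin{proof}
Let $y$ be the new coordinate, and let $f\in\Sym L^*$. The condition on $y^{k+1}f$ imposed by the vector $(\a,1)$ is $\deg_\a f\leq m(\a)$, and the condition imposed by $(\a,0)$ is weaker. Thus $y^{k+1}f\in C_{\cB,k}$ if and only if $f\in C_{\cA,0}$. Rescaling $y$ is an automorphism of $\cB$, so $C_{\cB,k}$ and any invariant complement $\cI$ are graded by degree in $y$. It follows that $\{f\mid y^{k+1}f\in\cI\}$ is an invariant complement of $C_{\cA,0}$.
\end{proof}

\subsection{\boldmath{$k\leq-3$}}
Fix $j\geq3$. Our aim is to realize any external space, together with its symmetries, as a space $C_{\cB,-j}$. The construction uses an auxiliary graph.

For each even $D\geq2j$, fix a $(j-1)$-regular, $(j-1)$-edge-connected graph on $[D]$. Such graphs exist by \cite{Ha}. Let $\Gamma_D$ be the graph on $[D]\times[D]$ that has a copy of this graph on each row $\{a\}\times[D]$, along with an edge joining $(a,b)$ to $(b,a)$ for each $a<b$. Orient it arbitrarily. The diagonal vertices have degree $j-1$, and the others have degree $j$. For a function $\phi$ from the vertices to a vector space, let $n(\phi)$ be the number of edges whose endpoints have different values.

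\begin{lemma}\label{graph}
The following statements hold.
\begin{enumerate}
\item After subtracting a constant from $\phi$, we have $\phi(a,a)\neq0$ for at most $n(\phi)$ values of $a$.
\item If $\phi$ is not constant, then $n(\phi)\geq j-1$.
\item If $\phi$ is nonzero and vanishes on the diagonal, then $n(\phi)\geq j$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $a\neq b$, consider a path that steps from $(a,b)$ to $(b,a)$ and then runs within row $b$ to $(b,b)$. For fixed $a$, these paths share no edges with each other or with row $a$.

For (1), if $\phi$ is constant on no row, then $n(\phi)\geq D$. Otherwise we may assume that $\phi$ vanishes on row $a$, and then each $b$ with $\phi(b,b)\neq0$ contributes an edge of its path. For (2), a nonconstant row contributes at least $j-1$ edges, and if all rows are constant then $n(\phi)\geq D-1$. For (3), choose $(a,b)$ with $\phi(a,b)\neq0$. Row $a$ contributes at least $j-1$ edges, and the path to $(b,b)$ contributes another.
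\end{proof}

\begin{proposition}\label{negative}
For any linear space $\cA$, there exist a linear space $\cB=(E',V',L')$, a homomorphism $\Aut(\cA)\to\Aut(\cB)$, and an equivariant surjection $\pi:L'\to L$ such that $C_{\cB,-j}=\pi^*C_{\cA,0}$. In particular, if $C_{\cB,-j}$ has an invariant complement, then so does $C_{\cA,0}$.
\end{proposition}

\begin{proof}
Let $\{U_i\}$ be the lines in $L$ spanned by minimal vectors, and let $d_i$ be the size of the support of $U_i$. By \cite[Lemma 1]{AP2}, $C_{\cA,0}$ consists of the polynomials that have degree at most $d_i$ along $U_i$ for all $i$.

Let $U:=\bigoplus_iU_i$ and $\widetilde U:=U\oplus U$, and let $N$ be the kernel of the sum map $\widetilde U\to L$. Embed $\widetilde U$ diagonally in a sum of lines $V_X$, repeating each of the two summands $U_i$ exactly $d_i+j$ times. The space $N$ is spanned by the antidiagonal lines in the spaces $U_i\oplus U_i$, together with the lines spanned by $(\nu,\nu)$, where $\nu$ is a minimal vector of $\ker(U\to L)$. This is a finite $\Aut(\cA)$-stable set of lines. The support in $X$ of each of them has even size at least $2j$.

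A {\bf gadget} $c$ consists of one of these lines $N_c$ along with an enumeration $x_1^c,\ldots,x^c_D$ of its support. To each gadget we attach a copy $\Gamma_c$ of $\Gamma_D$. Let $E'$ be the disjoint union of $X$ and the edge sets of all of the $\Gamma_c$. Let $V'$ be the sum of $V_X$ and one copy of $N_c$ for each edge of each $\Gamma_c$.

Given $u\in\widetilde U$ and a collection $\phi=(\phi_c)$ of $N_c$-valued functions on the vertices of the graphs $\Gamma_c$, we define $[u,\phi]\in V'$. Its component at an edge of $\Gamma_c$ is the difference of the values of $\phi_c$ at the head and the tail. Its component at $x\in X$ is
$$u_x+\sum_{(c,a)\,:\,x^c_a=x}\phi_c(a,a)_x.$$
Let $L'$ be the space of all such vectors. Subtracting a constant from $\phi_c$ and adding it to $u$ does not change $[u,\phi]$. If $[u,\phi]=0$, then every $\phi_c$ is constant and $u\in N$. We may therefore define $\pi[u,\phi]$ to be the image of $u$ in $L$. Since we used all enumerations, $\Aut(\cA)$ permutes the gadgets and acts on $\cB$, and $\pi$ is equivariant.

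The kernel of $\pi$ consists of the vectors $[0,\phi]$. It is spanned by those for which $\phi$ is supported at a single vertex, and these have exactly $j$ nonzero coordinates. Hence every element of $C_{\cB,-j}$ has the form $\pi^*f$. Testing against $[u,0]$, with $u$ in a summand $U_i$, shows that $f\in C_{\cA,0}$.

For the opposite inclusion, let $0\neq\beta=[u,\phi]\in L'$, with each $\phi_c$ normalized as in Lemma \ref{graph}(1). Then $u$ differs from $\beta$ in at most $\sum_cn(\phi_c)$ of the coordinates in $X$. This sum is the number of nonzero coordinates of $\beta$ outside of $X$, so
$$m(u)\leq m(\beta).$$
We claim that $m(\beta)\geq j$. This is now clear if $u\neq0$. Suppose that $u=0$, and note that a nonzero normalized function is not constant. If two of the $\phi_c$ are nonzero, then $m(\beta)\geq2(j-1)\geq j$ by Lemma \ref{graph}(2). If only one is nonzero, then either it vanishes on the diagonal and Lemma \ref{graph}(3) applies, or $\beta$ has a nonzero coordinate in $X$ in addition to $j-1$ nonzero edge coordinates. This proves the claim.

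Let $f\in C_{\cA,0}$. If $u=0$, then $\deg_\beta\pi^*f\leq0\leq m(\beta)-j$. Otherwise, let $U_{i_1},\ldots,U_{i_s}$ be the summands of $\widetilde U$ in which $u$ is nonzero. The degree of $f$ along a sum of vectors is at most the sum of its degrees along those vectors, so
$$\deg_\beta\pi^*f\leq d_{i_1}+\cdots+d_{i_s}=m(u)-sj\leq m(\beta)-j.$$
Thus $\pi^*f\in C_{\cB,-j}$. Finally, if $\cI$ is an invariant complement of $\pi^*C_{\cA,0}$, then its preimage under the injection $\pi^*$ is an invariant complement of $C_{\cA,0}$.
\end{proof}

\subsection{Positive characteristic}\label{sec:charp}
\begin{lemma}\label{charp}
Let $\F$ be an infinite field of positive characteristic, and let $k\neq-1$. There is a linear space $\cA$ over $\F$, with $\dim L=2$, such that $C_{\cA,k}$ has no invariant complement.
\end{lemma}

\begin{proof}
Choose a finite additive subgroup $H\subset\F$ of order $q>|k+1|$. Equip $L=\F^2$ with the forms $x+cy$ for $c\in H$, along with two copies of $y$. The vector $(1,0)$ has $q$ nonzero coordinates, and every vector not proportional to it has at least $q+1$. In degree $D:=q+k+1$, the space $C_{\cA,k}$ therefore consists of the multiples of $y$.

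The degree $D$ part of a complement is thus spanned by a single form $f$ that is monic in $x$. If the complement is invariant, then $f(x+cy,y)=f(x,y)$ for all $c\in H$. Then $H$ acts freely on the roots of $f(x,1)$, preserving multiplicities, so $q$ divides $D$. This contradicts $0<|k+1|<q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{range}]
The ideals $\cJ(\cA^!)$ and $\cK(\cA^!)$ do not depend on coordinates, so (3) implies (1) by Remark \ref{central} and Theorem \ref{internal}. Clearly (1) implies (2).

Suppose that (3) fails. In positive characteristic, (2) fails by Lemma \ref{charp} applied to $\F(z)$. In characteristic zero, Corollary \ref{zero} gives counterexamples with $k=0$ over $\F(z)$ and over every finitely generated extension of $\Q$. Lemma \ref{positive} and Proposition \ref{negative} convert them into counterexamples over the same fields for every $k\geq1$ and every $k\leq-3$.
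\end{proof}

\begin{thebibliography}{CP26}
\small
\bibitem[AS88]{AS} A.~A. Akopyan and A.~A. Saakyan, \emph{A system of differential equations that is related to the polynomial class of translates of a box spline}, Mat. Zametki \textbf{44} (1988).
\bibitem[AP10]{AP} F. Ardila and A. Postnikov, \emph{Combinatorics and geometry of power ideals}, Trans. Amer. Math. Soc. \textbf{362} (2010).
\bibitem[AP15]{AP2} F. Ardila and A. Postnikov, \emph{Correction to ``Combinatorics and geometry of power ideals''}, Trans. Amer. Math. Soc. \textbf{367} (2015).
\bibitem[Bj92]{Bj} A. Bj\"orner, \emph{The homology and shellability of matroids and geometric lattices}, in Matroid Applications, Cambridge Univ. Press, 1992.
\bibitem[BP09]{BP} T. Braden and N. Proudfoot, \emph{The hypertoric intersection cohomology ring}, Invent. Math. \textbf{177} (2009).
\bibitem[Cr67]{Cr} H. Crapo, \emph{A higher invariant for matroids}, J. Combin. Theory \textbf{2} (1967).
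\bibitem[CL26]{CL} C. Crowley and M. Larson, \emph{Cohomological aspects of power ideals}, arXiv:2604.06601.
\bibitem[CP25]{CP} C. Crowley and N. Proudfoot, \emph{The geometry of zonotopal algebras II: Orlik--Terao algebras and Schubert varieties}, arXiv:2505.05324.
\bibitem[CP26]{CP2} C. Crowley and N. Proudfoot, \emph{Whitehouse representations and canonical forms}, arXiv:2612.12165.
\bibitem[DR90]{DR} N. Dyn and A. Ron, \emph{Local approximation by certain spaces of exponential polynomials, approximation order of exponential box splines, and related interpolation problems}, Trans. Amer. Math. Soc. \textbf{319} (1990).
\bibitem[Ha62]{Ha} F. Harary, \emph{The maximum connectivity of a graph}, Proc. Nat. Acad. Sci. U.S.A. \textbf{48} (1962).
\bibitem[HR11]{HR} O. Holtz and A. Ron, \emph{Zonotopal algebra}, Adv. Math. \textbf{227} (2011).
\bibitem[LR11]{LR} N. Li and A. Ron, \emph{External zonotopal algebra}, arXiv:1104.2072.
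\bibitem[PS06]{PS} N. Proudfoot and D. Speyer, \emph{A broken circuit ring}, Beitr\"age Algebra Geom. \textbf{47} (2006).
\end{thebibliography}

\end{document}
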